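\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\cm}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fB}{\mathfrak B}
\newcommand{\T}{\mathbf T}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\X}{\mathsf X}
\newcommand{\F}{\mathsf F}
\newcommand{\G}{\mathsf G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sign}{\operatorname{sign}}
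\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[The local index formula for $K$-homology classes]{The local index formula for finitely summable $K$-homology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local index formula of Connes and Moscovici, and its semifinite extension, apply to smooth spectral triples whose zeta functions continue analytically. We prove that over a $*$-algebra of polynomial growth every finitely summable Fredholm module is equivalent to such a triple. Over any countably generated algebra, the continuation needed by the formula can be obtained, with simple poles, by adding a trivial summand to a smooth triple. If traces separate the algebra, the sum can be given simple dimension spectrum. Examples show that neither the growth assumption nor the trace assumption can be dropped.
\end{abstract}

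\maketitle

\section{Introduction}

The local index theorem of Connes and Moscovici \cite{CM} writes the Chern character of a spectral triple as a finite sum of residues of zeta functions. Its main hypotheses are finite summability, smoothness and discrete dimension spectrum. Carey, Phillips, Rennie and Sukochev \cite{CPRS1,CPRS2,CPRS3} extended the theorem to semifinite von Neumann algebras. They also weakened the third hypothesis, by asking only for a continuation to a deleted neighbourhood of one point. Now the Chern character is already defined for a finitely summable Fredholm module \cite{Co2}, and the index pairing depends only on the $K$-homology class. One would therefore like to know which classes have a representative satisfying the other two hypotheses. That is the subject of this paper.

These hypotheses have been verified for particular families, such as foliations \cite{CM}, conical singularities \cite{Le}, $SU_q(2)$ \cite{Co3}, odd quantum spheres \cite{PS} and quantum double suspensions \cite{CS}; see also \cite{EI}. The general existence results that we know concern summability alone. Connes \cite{Co1} showed that a finitely summable triple forces the algebra to have a trace. Schrohe, Walze and Warzecha \cite{SWW}, adapting a construction of Connes, lifted finitely summable modules over groups of polynomial growth to finitely summable triples. Recently Deeley, Goffeng and Lorenzo \cite{DGL} found finitely summable unbounded representatives for all classes on crossed products of finite complexes by finitely generated nilpotent groups. These existence theorems control first commutators, and do not continue any zeta function past its half-plane of convergence.

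Our results hold in both parities, for ordinary as well as semifinite triples. They are as follows.

$\bullet$ Over an algebra of polynomial growth, every finitely summable Fredholm module is equivalent to a smooth triple whose residue cocycle exists and involves only simple poles. This covers all finitely generated commutative algebras, with no assumption on the underlying space, together with nilpotent group algebras, noncommutative tori and $q$-deformed compact groups.

$\bullet$ Over any countably generated algebra, analytic continuation is no obstruction to the local index formula once a class has a smooth representative. It can be arranged by adding a trivial triple, leaving the given one untouched.

$\bullet$ Whether a full dimension spectrum can be arranged in this way depends only on the algebra. If one faithful smooth triple has discrete dimension spectrum, then every smooth triple acquires one on adding a trivial triple. If traces separate the algebra, the dimension spectrum can be made simple.

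$\bullet$ For general algebras these conclusions fail. There is a class with a finitely summable triple but no smooth one, and there is a smooth triple to which nothing can be added to give a dimension spectrum consisting of poles.

The new representatives generally have larger spectral dimension, and we do not make them equivariant. The continuation is obtained on a countably generated algebra, which may be taken to carry all of the $K$-theory, and not on its Fr\'echet completion.

Several tools are borrowed. The quasicentral approximate units of Section 4 follow \cite{Co2,SWW,Vo}, and the isometry built from them is the one in Arveson's proof of Voiculescu's theorem \cite{Ar}. Infinite sums of small modules were used by Christensen and Ivan \cite{CI} to prescribe a metric. Integrating by parts inside a zeta function is Higson's route to meromorphic continuation \cite{Hg}, and the cyclic derivative is that of \cite{RSS}.

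Section 2 fixes the definitions. Section 3 states the results and outlines the proof. Section 4 treats smoothness. Section 5 expands the zeta functions of an arbitrary smooth triple, and Section 6 realises such expansions by trivial triples. Section 7 combines the two and gives the counterexamples.

\section{Definitions and Background}

\subsection{Spectral Triples and Fredholm Modules}

Throughout, $A$ is a unital $C^*$-algebra and $\A$ is a dense, countably generated, unital $*$-subalgebra. We say that $\A$ has {\bf polynomial growth} if it has a finite set of generators for which the span $\A_m$ of the products of at most $m$ generators satisfies $\dim\A_m\leq C(1+m)^g$. The letter $\cn$ denotes a von Neumann algebra on a Hilbert space $\HH$, with a faithful normal semifinite trace $\tau$, and $\LL^p=\{T\in\cn:\tau(|T|^p)<\infty\}$.

\begin{defn}
A {\bf spectral triple} $\T=(\A,\HH,\D)$ consists of a unital representation $\pi:A\to\cn$ and a self-adjoint operator $\D$ affiliated with $\cn$, with $\tau$-compact resolvent, such that $[\D,a]$ is bounded for $a\in\A$. In the even case there is also a grading $\gamma\in\cn$ which commutes with $A$ and anticommutes with $\D$. The triple is {\bf $r$-summable} if $\tau((1+\D^2)^{-r/2})<\infty$. It is {\bf smooth} if it is $r$-summable for some $r$ and is $QC^\infty$, that is, $a$ and $[\D,a]$ lie in the domain of every power of $\delta=[|\D|,\cdot\,]$.
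\end{defn}

We usually omit $\pi$. The triple is {\bf faithful} if $\pi$ is injective on $\A$, and {\bf ordinary} if $\cn=\B(\HH)$ with its usual trace. The {\bf opposite} triple $\T^{op}$ is obtained by changing the sign of $\D$ in the odd case and of $\gamma$ in the even case.

A {\bf finitely summable Fredholm module} consists of a representation $\pi:A\to\cn$, possibly nonunital, and a self-adjoint $F\in\cn$ such that $F^2-1$ and all $[F,a]$, $a\in\A$, lie in one $\LL^p$. There is a grading in the even case. {\bf Equivalence} of modules is generated by three operations:
\begin{itemize}
\item[(i)] a trace preserving embedding of $\cn$ in a larger algebra;
\item[(ii)] removal of a direct summand on which $\pi=0$, or on which $F^2=1$ and $F$ commutes with $\A$;
\item[(iii)] a norm continuous path $F_t$ along which $F_t^2-1$ and each $[F_t,a]$ are continuous in some $\LL^p$.
\end{itemize}
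Equivalent modules have the same index pairings. The equivalences that we construct between ordinary modules pass through ordinary modules, so they preserve the $K$-homology class.

A finitely summable triple defines the module $F=\D(1+\D^2)^{-1/2}$. A bounded perturbation of $\D$ gives an equivalent module \cite[Section 2]{CP}. We call a triple {\bf trivial} if $\D$ is a bounded perturbation of an invertible operator whose phase commutes with $\A$. The module of a finitely summable trivial triple is equivalent to zero.

\subsection{The Pseudodifferential Calculus}

Let $\Lambda\geq0$ be affiliated with $\cn$, and put $\delta=[\Lambda,\cdot\,]$. Write
$$OP^0=\bigcap_n\operatorname{dom}\delta^n,\qquad OP^m=(1+\Lambda)^mOP^0,\qquad \Psi=\bigcup_m OP^m,\qquad \cS=\bigcap_m OP^m.$$
Then $\Psi$ is a filtered $*$-algebra and $\cS$ is the ideal of {\bf smoothing} operators; see \cite[Appendix B]{CM} and \cite[Section 6]{CPRS1}. For a triple we take $\Lambda=|\D|$. If the triple is smooth then $[\sign\D,a]\in OP^{-1}$, since $[\sign\D,a]\Lambda=[\D,a]-(\sign\D)\delta(a)$.

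\begin{lemma}\label{calc}
1) Suppose that $\Lambda$ has integer spectrum, with spectral projections $q_n$, and put $T^{[d]}=\sum_nq_{n+d}Tq_n$ for $T\in\cn$. Then $T\in OP^0$ if and only if $\sum_d|d|^j\|T^{[d]}\|<\infty$ for all $j$.

2) If $B=B^*\in OP^0$ and $\Lambda+B\geq0$, then $\Lambda$ and $\Lambda+B$ define the same algebra $OP^0$.

3) If $T\in OP^0$ then $\|\ad((\Lambda-R)_+)^jT\|$ is bounded independently of $R\in\N$.

4) If $(\A,\HH,\D)$ is smooth and $B=B^*\in OP^0$ (anticommuting with $\gamma$ in the even case), then $(\A,\HH,\D+B)$ is smooth.
\end{lemma}

\begin{proof}
For 1), the $T^{[d]}$ are the Fourier coefficients of $e^{it\Lambda}Te^{-it\Lambda}$. For 2), the derivation $\delta+\ad B$ preserves $OP^0$. In particular $B$ is smooth for $\Lambda+B$, and we can reverse the roles of the two operators.

For 3), replacing $\Lambda$ by its integer part changes $(\Lambda-R)_+$ by a function of $\Lambda$ of norm at most $1$. So we may assume integer spectrum, and then $\sum_d|d|^j\|T^{[d]}\|$ is a bound.

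For 4), put $\D_1=\D+B$. Since $B$ preserves $\operatorname{dom}\D^n$, induction gives $\operatorname{dom}\D_1^n=\operatorname{dom}\D^n$. Since $\D_1^2-\D^2\in OP^1$, the map $\ad(\D_1^2)^n$ takes $OP^0$ into $OP^n$. Hence for $T\in OP^0$ all the operators
$$(1+\D_1^2)^{-k/2}\,\ad(\D_1^2)^{k+l}(T)\,(1+\D_1^2)^{-l/2}$$
are bounded. By \cite[Proposition 6.5]{CPRS1} this says that $T$ is smooth for $|\D_1|$. Finite summability follows from $(1+\D_1^2)^{-1}\leq C(1+\D^2)^{-1}$.
\end{proof}

\subsection{Dimension Spectrum and the Residue Cocycle}

For a smooth triple let $\B(\A)$ be the algebra generated by the $\delta^n(a)$ and $\delta^n([\D,a])$, together with $\gamma$ in the even case. The triple has {\bf discrete dimension spectrum} if there is a set $Sd\subset\C$ without accumulation points such that each $\tau(b(1+\D^2)^{-z})$, $b\in\B(\A)$, continues holomorphically to $\C\setminus Sd$. The dimension spectrum is {\bf simple} if all singularities are simple poles.

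The local index formula uses fewer functions than this. Write $T^{(n)}=\ad(\D^2)^nT$, and for a multi-index $k=(k_1,\dots,k_m)$ put $|k|=k_1+\dots+k_m$ and
$$\zeta_k(a_0,\dots,a_m;z)=\tau\left(\gamma\,a_0[\D,a_1]^{(k_1)}\cdots[\D,a_m]^{(k_m)}(1+\D^2)^{-m/2-|k|-z}\right).$$
Here $m$ has the parity of the triple, and $\gamma$ is omitted in the odd case.

\begin{defn}
A smooth triple is {\bf admissible} if all the functions $\zeta_k(a_0,\dots,a_m;z)$ continue meromorphically to $\C$, with at most simple poles.
\end{defn}

These are the functions whose continuation is used in \cite{CPRS1,CPRS2}. For an odd admissible triple of spectral dimension $p\geq1$, \cite[Theorem 4.2]{CPRS1} states that the functionals
$$\phi_m(a_0,\dots,a_m)=\sqrt{2i}\sum_{|k|=0}^{2[p/2]+1-m}\frac{(-1)^{|k|}\,\Gamma(|k|+m/2)\ \operatorname{res}_{z=0}\zeta_k(a_0,\dots,a_m;z)}{k_1!\cdots k_m!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+m)}$$
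form a $(b,B)$-cocycle, and that for a unitary $u\in\A$
$$sf(\D,u^*\D u)=\frac1{\sqrt{2\pi i}}\sum_m\phi_m(Ch_m(u)).$$
The even formula is in \cite{CPRS2}.

\section{The Main Result and Outline of the Proof}

\subsection{Statement of the Main Result}

We say that {\bf traces separate} $\A$ if for each nonzero $a\in\A$ some tracial state of $A$ is nonzero on $a^*a$.

\begin{thm}\label{main}
Let $\A$ have polynomial growth. Then every finitely summable Fredholm module over $\A$, odd or even, is equivalent to the module of a smooth admissible spectral triple. If traces separate $\A$, this triple can be chosen to have simple dimension spectrum contained in $\frac12\Z$.

For an ordinary module the triple can be chosen ordinary, provided that for the second assertion the finite dimensional representations of $A$ separate $\A$.
\end{thm}

This is the conjunction of the next two theorems.

\begin{thm}[Smoothing]\label{smoothing}
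If $\A$ has polynomial growth, every finitely summable Fredholm module over $\A$ is equivalent to the module of a smooth spectral triple. The triple is ordinary if the module is.
\end{thm}

\begin{thm}[Continuation]\label{continuation}
Let $\T$ be a smooth spectral triple over a countably generated algebra $\A$.

1) There is a smooth trivial triple $\T_0$ such that $\T\oplus\T_0$ is admissible.

2) If traces separate $\A$, there is a smooth trivial triple $\T_0$ such that $\T\oplus\T_0$ is admissible and has simple dimension spectrum contained in $\frac12\Z$.

3) If $\A$ has one faithful smooth triple $\T_1$ with discrete dimension spectrum, there is a smooth trivial triple $\T_0$ such that $\T\oplus\T_0$ has discrete dimension spectrum.

The triple $\T_0$ can be chosen ordinary in 1) if $\T$ is ordinary, in 2) if finite dimensional representations separate $\A$, and in 3) if $\T_1$ is ordinary.
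\end{thm}

{\bf Remarks.} For faithful $\T$ the hypothesis of 3) is also necessary, since $\T\oplus\T_0$ is then an example of it. Part 2) applies to the group algebra of any countable group, and gives an ordinary summand when the group is residually finite and $A$ is the full group $C^*$-algebra.

The elements $a\in A$ with $a,[\D,a]\in OP^0$ form an algebra stable under the holomorphic functional calculus. So before applying 1) we may enlarge $\A$ to contain the entries of representatives of all the countably many classes in $K_*(A)$. The residue cocycle then computes the whole index pairing.

\begin{cor}\label{examples}
Each of the following is equivalent to an ordinary smooth triple with simple dimension spectrum:

1) any ordinary finitely summable module over the polynomial functions on a compact subset of $\R^n$;

2) any ordinary finitely summable module over $\C\Gamma$, for $\Gamma$ finitely generated and virtually nilpotent;

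3) the signature module of a closed oriented topological manifold $M$ of even dimension other than $4$, over a suitable dense subalgebra of $C(M)$.
\end{cor}

\begin{proof}
In 1) and 2) the algebra has polynomial growth and is separated by finite dimensional representations. In 3), $M$ has a Lipschitz structure \cite{Su}, whose signature operator is finitely summable over the Lipschitz functions \cite{Te,Hi}. Apply 1) to finitely many real Lipschitz functions that separate points.
\end{proof}

The additional assumptions in Theorems \ref{smoothing} and \ref{continuation} cannot be omitted.

\begin{prop}\label{limits}
1) There is an ordinary finitely summable triple over a finitely generated algebra which is not equivalent to any smooth semifinite triple.

2) There is an ordinary smooth triple over a finitely generated algebra which is not a direct summand of any smooth semifinite triple with discrete dimension spectrum consisting of poles.
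\end{prop}

\subsection{Outline of the Proof}

The proof has three parts.

{\bf 1.} Polynomial growth lets us construct a positive operator $\Lambda$ for which the generators of $\A$ are tridiagonal. However, $F$ need not be smooth for $\Lambda$. We therefore cut $F$ into pieces with a quasicentral partition of unity, and move the $k$-th piece into the $k$-th copy of the representation. On that copy we choose $\Lambda$ equal to the constant $k$ where the piece lives. The new $F$ and the generators are then simultaneously band matrices.

{\bf 2.} For a smooth triple we expand a zeta function as a sum of contributions from the spectral intervals $[k,k+1)$ of $|\D|$. These contributions may depend arbitrarily irregularly on $k$. Proposition \ref{decomp} shows that, apart from one simple pole, they can be rewritten as first variations of traces with respect to $|\D|$. The variations are small on words containing many commutators $[F,a]$.

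{\bf 3.} We build a trivial triple with about $k^{r+1}$ summands starting at height $k$, and perturb a growing number of them by operators supported on projections of finite trace. A first variation can have either sign, so these perturbations can cancel the irregular contributions from part 2. Proposition \ref{realise} carries this out for all words at once.

\section{Smoothing a Fredholm Module}

In this section $a_1,\dots,a_n$ are self-adjoint generators of $\A$ of norm at most $1$, one of them being the unit of $\A$. The representation need not be unital.

\subsection{Norm and Trace Estimates}

Let $v\in\cn$ be a projection of finite trace. Put $v^{(0)}=v$, and let $v^{(m)}$ be the projection onto the closure of $v\HH+\A_mv\HH$. It is the join of at most $1+\dim\A_m$ projections of trace at most $\tau(v)$, so
\begin{equation}\label{growth}
\tau(v^{(m)})\leq C(1+m)^g\tau(v).
\end{equation}
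The range of $v^{(\infty)}=\sup_mv^{(m)}$ reduces $\A$, and on it each $a_i$ is tridiagonal with respect to the projections $v^{(m)}-v^{(m-1)}$, where $v^{(-1)}=0$. Consequently
\begin{equation}\label{fejer}
h=\frac1M\sum_{m=0}^{M-1}v^{(m)}\quad\text{satisfies}\quad hv=v,\qquad\|[h,a_i]\|\leq2/M.
\end{equation}

\begin{lemma}\label{partition}
Let $U\in\cn$ be unitary with $[U,a_i]\in\LL^p$. After removing a reducing subspace on which $U$ commutes with $\A$, there are commuting positive contractions $f_k\in\cn$, $k\geq2$, with support projections $v_k$, and constants $b,C$, such that
$$\sum_kf_k^2=1,\qquad f_kf_l=0\ \text{ if }|k-l|\geq2,\qquad\tau(v_k)\leq k^b,$$
$$\|[f_k,a_i]\|+\|[f_k,U]\|+\|[U,a_i]f_k\|\leq Ck^{-2},\qquad\sum_k\|[f_k,U]\|\leq\tfrac12.$$
\end{lemma}

\begin{proof}
For $j\geq0$ put $E_j=2^{2^j}$ and $M_j=ME_j^6$, where the integer $M$ will be fixed later. Let $c_i=U^*a_iU-a_i$, and let $w_j$ be the join of the spectral projections $\chi(|c_i|>M_j^{-2})$. Then $\tau(w_j)\leq CM_j^{2p}$.

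We define positive contractions $e_j$ with support projections $s_j$ inductively, starting from $s_{-1}=0$. Let $h_j$ be given by \eqref{fejer}, with $M_j$ in place of $M$, for the projection
$$v=\bigvee_{l=0}^{M_j-1}U^{-l}(s_{j-1}\vee w_j)U^l,\qquad\text{and set}\qquad e_j=\frac1{M_j}\sum_{l=0}^{M_j-1}U^lh_jU^{-l}.$$
Then $e_j$ is the identity on the range of $s_{j-1}\vee w_j$, and $\|[e_j,U]\|\leq2/M_j$. We have
$$U^{-l}a_iU^l=a_i+\sum_{m<l}U^{-m}c_iU^m.$$
Each term of the sum is within $M_j^{-2}$ of an operator supported under $v$, and such an operator commutes with $h_j$. Hence $\|[e_j,a_i]\|\leq4/M_j$.

By \eqref{growth} there is a constant $b$, depending on $M$, such that $1+\tau(s_j)\leq E_j^{b/2}(1+\tau(s_{j-1}))$. Since $E_0\cdots E_j\leq E_j^2$, this gives $\tau(s_j)\leq E_j^b$. The $e_j$ commute, and increase to a projection $s$ which commutes with $U$ and $\A$ and satisfies $c_i(1-s)=0$. We remove $(1-s)\HH$.

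Fix a smooth decreasing function $\varphi$ equal to $\pi/2$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\theta_1=0$, and for $E_j\leq k<E_{j+1}$ put
$$\theta_k=\varphi\big((E_{j+1}-E_j)(1-e_j)-(k-E_j)\big).$$
As a function on the joint spectrum of the $e_j$, the operator $\theta_k$ equals $0$ where $e_j=0$ and $\pi/2$ where $e_j=1$. Moreover $\theta_{k+1}=\pi/2$ wherever $\theta_k\neq0$. So $f_k=\sin\theta_k\cos\theta_{k-1}$ satisfies $f_k^2=\sin^2\theta_k-\sin^2\theta_{k-1}$, and the first line of assertions follows.

Since $\varphi'$ has integrable Fourier transform, for $y=a_i$ or $U$ we have
$$\|[\theta_k,y]\|\leq C_\varphi E_{j+1}/M_j\leq C_\varphi/(Mk^2).$$
The same bound passes to $\sin\theta_k$ and $\cos\theta_k$. We now fix $M$ so large that $\sum_k\|[f_k,U]\|\leq1/2$. Finally, if $E_j\leq k-1<E_{j+1}$ then $w_jf_k=0$, so $\|[U,a_i]f_k\|=\|c_if_k\|\leq M_j^{-2}\leq k^{-2}$.
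\end{proof}

\subsection{Proof of Theorem \ref{smoothing}}

We first reduce to a unitary. By an $\LL^p$ perturbation we may assume $\|F\|\leq1$. Add the zero representation with the operator $-F$ (and the grading $-\gamma$), and insert the off-diagonal entries $(1-F^2)^{1/2}$. We may thus assume $F^2=1$. In the odd case put $U=F$.

In the even case let $\pi^\pm$ be the two halves of $\pi$. Add the module whose two halves are both the infinite multiple of $\pi^+\oplus\pi^-$, with $F$ the flip. The two halves of the sum are identified by shifts. So we may assume that the module acts on $\HH\oplus\HH$ by $\pi\oplus\pi$, and that $F$ has off-diagonal entries $U$ and $U^*$ with $U$ unitary.

In either parity the module is now described by $\pi$ and $U$, and we apply Lemma \ref{partition}. Let
$$\HH'=\bigoplus_{k\geq2}v_k^{(\infty)}\HH,$$
with the diagonal representation of $A$ in the corresponding corner of $\cn\otimes\B(\ell^2)$. Define $\Lambda$ to be $k+m$ on the range of $v_k^{(m)}-v_k^{(m-1)}$ in the $k$-th summand. By \eqref{growth} the trace of $\chi(\Lambda\leq R)$ grows polynomially in $R$. The generators are tridiagonal for $\Lambda$, so $\A\subset OP^0$.

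Let $V:\HH\to\HH'$ be the isometry $\xi\mapsto(f_k\xi)_k$, and set
$$\tilde U=\sum_kf_kUf_k,\qquad G_0=1+V(U-1)V^*,\qquad G=1+V(\tilde U-1)V^*.$$
The operator $G_0$ is unitary. Since $\tilde U-U=\sum f_k[U,f_k]$, we have $\|G-G_0\|\leq1/2$, so $G$ is invertible. The $(k,l)$ entry of $G-1$ is
$$\sum_mf_kf_m(U-1)f_mf_l.$$
This vanishes for $|k-l|>2$. It maps the range of $v_l$, where $\Lambda=l$, to the range of $v_k$, where $\Lambda=k$. Its commutator with $a_i$ has norm $O(k^{-2})$ and is supported between $v_l^{(1)}$ and $v_k^{(1)}$. Thus $G$ and $\Lambda[G,a_i]$ are bounded band matrices for $\Lambda$. By Lemma \ref{calc}, $G\in OP^0$ and $[G,a]\in OP^{-1}$ for all $a\in\A$.

These two properties pass to adjoints, products and resolvents. By Cauchy's formula they pass to the unitary $U'=G(G^*G)^{-1/2}$, which is self-adjoint in the odd case.

Next we compare $U'$ with $U$. The operators $[f_k,a_i]$ and $[f_k,U]$ have norm $O(k^{-2})$ and ranges of trace at most $2k^b$. So for $p'>\max(p,b,1)$ the operators $Va-aV$ and $G-G_0$ lie in $\LL^{p'}$. The symmetry
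$$\Sigma=\begin{pmatrix}0&V^*\\V&1-VV^*\end{pmatrix}$$
on $\HH\oplus\HH'$ therefore commutes with $\A$ modulo $\LL^{p'}$, and $\Sigma(U\oplus1)\Sigma=1\oplus G_0$. Conjugation by $\exp(i\pi t(1-\Sigma)/2)$ joins $U\oplus1$ to $1\oplus G_0$. The unitary parts of $G_0+t(G-G_0)$ join $G_0$ to $U'$. Both paths are of type (iii), so the modules defined by $U$ and $U'$ are equivalent.

Let $F'$ be the symmetry of the module defined by $U'$, with $\Lambda$ doubled in the even case. Put
$$\D=\tfrac12(F'\Lambda+\Lambda F').$$
Then $\D$ has phase $F'$, and $|\D|=\frac12(\Lambda+F'\Lambda F')=\Lambda+\frac12F'[\Lambda,F']$. By Lemma \ref{calc}, $|\D|$ and $\Lambda$ define the same $OP^0$. This algebra contains $\A$ and
$$[\D,a]=\tfrac12\big([F',a]\Lambda+\Lambda[F',a]+F'[\Lambda,a]+[\Lambda,a]F'\big).$$
So we have a smooth triple, except that $e=\pi(1)$ may differ from $1$. The operator $e\D e+(1-e)\D(1-e)$ differs from $\D$ by an element of $OP^0$. By part 4) of Lemma \ref{calc}, its restriction to the range of $e$ is the required triple. Every step preserves ordinary modules. \qed

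\section{Expansion of the Zeta Functions}

\subsection{An Algebra of Words}

Fix a parity. Let $\cR$ be the universal unital $*$-algebra generated by $\A$ and self-adjoint elements $\X,\F$ with $\F^2=1$ and $\X\F=\F\X$. In the even case there is a further self-adjoint generator $\G$, with $\G^2=1$, which commutes with $\A$ and $\X$ and anticommutes with $\F$. These stand for $|\D|$, $\sign\D$ and $\gamma$. The algebra $\cR$ has countable dimension.

Put $\delta=[\X,\cdot\,]$. Let $\fB\subset\cR$ be generated by the $\delta^j(a)$, $\F$ and $\G$. Let $\fB_s$ be the $s$-th power of the ideal of $\fB$ generated by the $[\F,\delta^j(a)]$, with $\fB_0=\fB$. Let $I$ be the ideal of $\cR$ generated by the $[\F,a]$, with $I^0=\cR$. Since $\delta(\fB_s)\subset\fB_s$, moving powers of $\X$ to the right gives
$$I^s=\sum_{j\geq0}\fB_s\X^j.$$
The automorphisms $\alpha_u:\X\mapsto\X+u$, $u\in\R$, fix $\fB$ pointwise and preserve each $I^s$.

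Let $E:\cR\to\cR$ be the average of the conjugations by the finite group generated by $\F$ and $\G$. Define the {\bf cyclic derivative} $\nabla:\cR\to E\cR$ on a monomial $w$ by
$$\nabla w=\sum_{w=w'\X w''}E(w''w'),$$
the sum being over the occurrences of $\X$. Moving $\F$ or $\G$ past the deleted $\X$ changes $w''w'$ by a conjugation, which $E$ absorbs. So $\nabla$ is well defined. It commutes with the $\alpha_u$, and $\nabla I^s\subset I^s$.

We use $\nabla$ in the following way. In a representation $\rho$ of $\cR$, replace $\rho(\X)$ by $\rho(\X)+yY$, where $Y$ is smoothing and commutes with $\rho(\F)$ and $\rho(\G)$. By cyclicity,
\begin{equation}\label{variation}
\text{the coefficient of $y$ in the image of $w$ has trace }\ \tau(Y\rho(\nabla w)).
\end{equation}

\begin{defn}
A sequence $\psi=(\psi_k)_{k\geq1}$ of linear functionals on $\cR$ is {\bf tempered} if for some $r$ we have $\psi_k(w)=O(k^r)$ for every $w$. It has {\bf order $r$} if each $\psi_k$ is hermitian and
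$$\psi_k(w)=O(k^{r-s})\qquad\text{for every }s\geq0\text{ and every }w\in I^s.$$
The implied constants may depend on $w$.
\end{defn}

For tempered $\psi$ and $x\in\fB$ consider the formal series
$$Z_x[\psi](z)=\sum_{j\geq0}\binom{-z}j\sum_{k\geq1}\psi_k(x\X^j)\,k^{-z-j},$$
which results from expanding $\sum_k\psi_k(x(k+\X)^{-z})$. Its $j$-th term is holomorphic for $\re z>r+1-j$. Let $Z^J_x[\psi]$ be the sum of the terms with $j\leq J$. We write $f\approx Z_x[\psi]$ if, for every $n$ and all large $J$, the function $f-Z^J_x[\psi]$ continues holomorphically to $\re z>-n$. In particular $f\approx0$ means that $f$ is entire. This relation is unaffected if each $\psi_k(w)$ is changed by $O(k^{-\infty})$.

\subsection{The Expansion}

Let $\T$ be a smooth triple, $\Lambda=|\D|$ and $p_k=\chi_{[k,k+1)}(\Lambda)$. The projection $p_0$ is smoothing. Hence $\X\mapsto\Lambda$, $\F\mapsto\sign\D$, $\G\mapsto\gamma$ defines a $*$-homomorphism $\cR\to\Psi/\cS$. Choose a linear $*$-preserving lift $\rho:\cR\to\Psi$, and note that $\rho(\fB_s)\subset OP^{-s}$. For $x\in\fB$ put
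$$\zeta_x^{\T}(z)=\tau\big(\rho(x)(1-p_0)\Lambda^{-z}\big).$$
A different lift changes this by an entire function.

\begin{prop}\label{decomp}
Let $\T$ be smooth and $r$-summable, with $r$ a positive integer. There is a sequence $\psi$ of order $r$ such that for each $x\in\fB$ there is a constant $c(x)$ with
$$\zeta^{\T}_x(z)-\frac{c(x)}{z-1}\approx Z_x[\psi\circ\nabla].$$
\end{prop}

\begin{proof}
For $k\geq1$ put $\omega_k(w)=\tau(p_k\,\rho(\alpha_{-k}w))$. These functionals are hermitian. Since $\tau(p_kS)=O(k^{-\infty})$ for $S\in\cS$,
$$\omega_k(x\X^j)=\tau\big(p_k\rho(x)(\Lambda-k)^j\big)+O(k^{-\infty}).$$
For $x\in\fB_s$ the main term is $O(\tau(p_k)k^{-s})$. Therefore
\begin{equation}\label{omega}
\sum_kk^{s-r}|\omega_k(w)|<\infty\qquad(w\in I^s).
\end{equation}

{\bf Step 1.} We claim that
\begin{equation}\label{step1}
(1-z)\zeta_x^{\T}(z)\approx Z_x[\omega\circ\nabla](z-1).
\end{equation}
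By \eqref{variation}, and up to $O(k^{-\infty})$, the number $\omega_k(\nabla w)$ is the trace of the derivative of the expression $w$ at $\X=\Lambda-k$ in the direction $p_k$. As $p_k$ commutes with $\Lambda$, the derivative of $\delta^n(a)$ in this direction is $n[p_k,\delta^{n-1}(a)]$. By the Leibniz rule the derivative of $x$ is a finite sum $\sum_\nu A_\nu p_kB_\nu$, where $A_\nu,B_\nu\in OP^0$ are independent of $k$ and $\sum_\nu A_\nu B_\nu=0$.

Let $P_k$ be the Taylor polynomial of degree $J$ of $\lambda^{1-z}$ at $\lambda=k$. Modulo an entire function we obtain
$$Z_x^J[\omega\circ\nabla](z-1)=\sum_{k\geq1}\tau\big(p_k\rho(x)P_k'(\Lambda)\big)+\sum_{k\geq1}\sum_\nu\tau\big(A_\nu p_kB_\nu P_k(\Lambda)\big).$$
Put $g(\lambda)=\lambda^{1-z}\chi_{[1,\infty)}(\lambda)$. For $z$ in a compact set there is an integer $M$ such that
$$|g(\lambda)-P_k(\lambda)|\leq Ck^{-\re z-J}(1+|\lambda-k|)^M\qquad(\lambda\geq0).$$
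This is Taylor's theorem when $|\lambda-k|\leq k/2$, and otherwise it holds because $k$ and $\lambda$ are both $O(|\lambda-k|)$. Commuting powers of $\Lambda-k$ past $B_\nu$ shows that $\|p_kB_\nu(1+|\Lambda-k|)^M\|$ is bounded in $k$. Also $P_k'(\lambda)-(1-z)\lambda^{-z}=O(k^{-\re z-J})$ on $[k,k+1)$.

So replacing $P_k$ by $g$ produces errors $O(\tau(p_k)k^{-\re z-J})$, whose sum is holomorphic for $\re z>r-J$. After the replacement the first sum is $(1-z)\zeta^{\T}_x(z)$. The second is
$$\sum_\nu\tau\big(A_\nu(1-p_0)B_\nu g(\Lambda)\big)=-\sum_\nu\tau\big(A_\nu p_0B_\nu g(\Lambda)\big),$$
which is entire. This proves \eqref{step1}.

{\bf Step 2.} Put $\beta=\int_0^1\alpha_u\,du$ and $\Omega_k=\sum_{m\leq k}\omega_m\circ\beta$. The map $\beta$ commutes with $\nabla$, and $\beta(x\X^j)=x\int_0^1(\X+u)^jdu$. We collect the powers of $\X$ in $Z^J_x[\Omega\circ\nabla]$ and apply Taylor's theorem to their coefficients. Modulo a function holomorphic on a half-plane that recedes to the left as $J$ grows, the result is
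$$\sum_{i\leq J}\binom{-z}i\sum_k\sum_{m\leq k}\omega_m(\nabla(x\X^i))\int_k^{k+1}\lambda^{-z-i}d\lambda
=\sum_{i\leq J}\binom{-z}i\sum_m\omega_m(\nabla(x\X^i))\frac{m^{1-z-i}}{z+i-1}.$$
Since $\frac{z-1}{z+i-1}\binom{-z}i=\binom{1-z}i$, this equals $(z-1)^{-1}Z^J_x[\omega\circ\nabla](z-1)$. By \eqref{step1}, the function $(z-1)\big(\zeta_x^{\T}+Z_x^J[\Omega\circ\nabla]\big)$ is holomorphic on any given right half-plane for large $J$. Thus $\zeta_x^{\T}\approx-Z_x[\Omega\circ\nabla]$, up to a simple pole at $z=1$. The residue of this pole is independent of $J$ once $J$ is large.

{\bf Step 3.} By \eqref{omega}, $\Omega_k(w)$ converges for $w\in I^r$. Extend the limit to a hermitian functional $\Omega_\infty$ on $\cR$, and put $\psi_k=\Omega_\infty-\Omega_k$. Let $w\in I^s$. If $s\geq r$ then $\psi_k(w)=\sum_{m>k}\omega_m(\beta w)=O(k^{r-s})$ by \eqref{omega}. If $s<r$ then \eqref{omega} gives $\Omega_k(w)=O(k^{r-s})$. So $\psi$ has order $r$.

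It remains to account for the constant sequence $\Omega_\infty$. The $j$-th term of $Z_x[\Omega_\infty\circ\nabla]$ is a multiple of $\binom{-z}j\zeta_{\rm Riem}(z+j)$. This is entire for $j\geq1$, and has one simple pole, at $z=1$, for $j=0$.
\end{proof}

\section{Trivial Triples with Prescribed Zeta Functions}

\subsection{Cells}

We build trivial triples from a {\bf reservoir}. This is a family of quadruples $(\cm_0,\tr,\sigma_0,L_0)$, in which $\sigma_0$ is a unital representation of $A$ in a von Neumann algebra $\cm_0$ with trace $\tr$, and $L_0\geq0$ is affiliated with $\cm_0$. We allow two kinds.

(T) The trace is finite and $L_0=0$. The family consists of all such representations, or of all finite dimensional ones with the usual trace, and is assumed to separate $\A$.

(S) The family is $(\cn_1,\tau_1,\pi_1,(|\D_1|-R)_+)$, $R\in\N$, for one faithful smooth triple $\T_1$.

Fix a reservoir, a number $0<\eta\leq1/4$ and an integer $r\geq2$. In case (S) we take $r$ so large that $\T_1$ is $(r-2)$-summable. The kernel projection $q_0$ of $L_0$ has finite trace. For each finite dimensional subspace of $\A$, the map $a\mapsto q_0\sigma_0(a)q_0$ is injective on that subspace for some member of the reservoir.

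For $n\geq0$ we define the $n$-th {\bf amplification} $(\cm,\tr,\sigma,L)$ of a member. Let $Q=q_0^{\otimes(n+1)}$, with factors numbered from $0$, and let $Q_i$ be obtained by replacing the $i$-th factor by $1$. The algebra $\cm$ is the corner of $M_{n+1}(\C)\otimes\cm_0^{\otimes(n+1)}$ cut out by $\operatorname{diag}(Q_0,\dots,Q_n)$. The operators $\sigma(a)$ and $L$ are diagonal, and act in the $i$-th summand by $\sigma_0(a)$ and $L_0$ on the $i$-th tensor factor. The kernel projection of $L$ is $q=\operatorname{diag}(Q,\dots,Q)$. By part 3) of Lemma \ref{calc},
\begin{equation}\label{uniform}
\tr\big((1+L)^{-(r-2)}\big)<\infty,\qquad\|\ad(L)^j\sigma(a)\|\leq C_{a,j},
\end{equation}
where $C_{a,j}$ is the same for all amplifications of all members.

A {\bf cell} is an amplification together with self-adjoint $X,Z\in q\cm q$ of norm at most $\eta$. Let $\cP$ be the unital free product of $\A$ with the free algebra on two letters $\X,\mathsf Z$. We evaluate $P\in\cP$ on a cell by $a\mapsto\sigma(a)$, $\X\mapsto L+X$, $\mathsf Z\mapsto Z$.

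\begin{lemma}\label{separate}
If $P\neq0$ then $qP(\sigma,L+X,Z)q\neq0$ for some cell.
\end{lemma}

\begin{proof}
Let $P_n$ be the part of $P$ of top degree $n$ in the two letters. It consists of one element of $\A^{\otimes(n+1)}$ for each string of $n$ letters. Choose a member of the reservoir for which $a\mapsto q_0\sigma_0(a)q_0$ is injective on the span of the coefficients involved, and take its $n$-th amplification. With matrix units $E_{ij}$ and scalars $\xi_i,\xi_i'$, put
$$X=\sum_{i=1}^n\xi_iE_{i-1,i}\otimes Q,\qquad Z=\sum_{i=1}^n\xi_i'E_{i-1,i}\otimes Q.$$
Substitute these in a monomial of degree $n$ with coefficients $a_0,\dots,a_n$, and compress by $q$. The $(0,n)$ entry is $\bigotimes_iq_0\sigma_0(a_i)q_0$ times a monomial in the $\xi_i,\xi_i'$ which determines the string. Hence $qP_n(\sigma,X,Z)q\neq0$ for suitable scalars.

So $(X,Z)\mapsto qP(\sigma,L+X,Z)q$ is a complex polynomial map on $(q\cm q)^2$ with nonzero top degree part. It cannot vanish on all small self-adjoint pairs.
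\end{proof}

From now on we tensor each cell with $M_2(\C)$, keeping the notation. Put
$$F=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad K=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad u_t=\exp(itZ\otimes K).$$
In the even case the grading is $K$. For real $t$ we get a representation of $\cR$ in the algebra $\Psi$ of $L$ by
$$\rho_t(a)=u_t\sigma(a)u_t^*,\qquad\rho_t(\X)=L+X,\qquad\rho_t(\F)=F,\qquad\rho_t(\G)=K.$$
Since $u_t-1$ is supported under $q$, the difference $\rho_t(w)-\rho_0(w)$ is an entire function of $t$ with values in the smoothing operators. We have
\begin{equation}\label{symbol}
\rho_t([\F,a])=2it\,[Z,\sigma(a)]\otimes FK+O(t^2).
\end{equation}
Thus $q\rho_t(w)q=O(t^s)$ for $w\in I^s$, and it vanishes identically for $w\in I^\infty=\bigcap_sI^s$.

A {\bf direction} in a cell is a self-adjoint $Y\in q\cm q\otimes M_2(\C)$ of norm at most $\eta$ which commutes with $F$, and with $K$ in the even case. The next lemma says that cells detect the exact power of $I$ in which a word lies.

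\begin{lemma}\label{span}
Let $w_1,\dots,w_m\in E\cR$ be self-adjoint with $w_i\in I^{s_i}$. Suppose that for each $s$ those with $s_i=s$ are linearly independent over $\R$ modulo $I^{s+1}$. Then there are $m$ cells, with representations $\rho_{l,t}$ and directions $Y_l$, such that the real matrix
$$\big(t^{-s_i}\tr(Y_l\,\rho_{l,t}(w_i))\big)_{i,l}$$
converges to an invertible matrix as $t\to0$.
\end{lemma}

\begin{proof}
For a cell put $w_i^0=\lim_{t\to0}t^{-s_i}q\rho_t(w_i)q$. This operator is self-adjoint and commutes with $F$, and with $K$ in the even case. We must show that the vectors $(\tr(Yw_i^0))_i$ span $\R^m$ as the cell and the direction vary. It suffices to find, for each nonzero $\lambda\in\R^m$, a cell with $\sum\lambda_iw_i^0\neq0$, because a multiple of this operator is then a direction.

Let $\iota:\cP\to\cR$ be the homomorphism with $\mathsf Z\mapsto\F$. Let $\cP_s$ be the span of the products $e_0[\mathsf Z,a_1]e_1\cdots[\mathsf Z,a_s]e_s$ in which the $e_j$ do not involve $\mathsf Z$. The element $\F$ anticommutes with $[\F,a]$, and commutes with $\iota(e_j)$ modulo $I$. So every $w\in I^s$ can be written
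$$w\equiv\sum_gg\,\iota(P_g)\pmod{I^{s+1}},\qquad P_g\in\cP_s,$$
where $g$ runs over $1,\F$, and also over $\G,\G\F$ in the even case. By \eqref{symbol},
$$\lim_{t\to0}t^{-s}q\rho_t(w)q=(2i)^s\sum_gqP_g(\sigma,L+X,Z)q\otimes\rho_0(g)(FK)^s.$$
If $w\notin I^{s+1}$ then some $P_g$ is nonzero, and the matrices $\rho_0(g)(FK)^s$ are linearly independent.

Apply this to $w=\sum_{s_i=s}\lambda_iw_i$ for each $s$. Different values of $s$ give different degrees in $\mathsf Z$. Hence $\sum\lambda_iw_i^0$ is the compressed value of a nonzero element of $\cP\otimes M_2(\C)$ that does not depend on the cell. Lemma \ref{separate} completes the proof.
\end{proof}

\subsection{Sheets}

Take a cell, a direction $Y$, a number $|y|\leq1$ and an integer $k\geq2$. Put $B_y=X+yY$, and let $\rho_{t,y}$ be $\rho_t$ with $X$ replaced by $B_y$. The corresponding {\bf sheet} at height $k$ is the triple
$$\pi(a)=\rho_{1/k}(a),\qquad\D=F(k+L+B_y).$$
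Here $B_y$ commutes with $L$ and $F$, and $|\D|=k+L+B_y\geq(k+L)/2$. The value of $x\in\fB$ in this triple is $\rho_{1/k,y}(x)$.

Conjugating by $u=u_{1/k}$ turns $\pi$ into $\sigma$ and $|\D|$ into $k+L+u^*B_yu$. It turns $\D$ into
\begin{equation}\label{trivial}
F(k+L)+C,\qquad C=k(u^*Fu-F)+u^*FB_yu.
\end{equation}
The operators $C$ and $u^*B_yu$ are supported under $q$, so they commute with $L$. Also $\|C\|\leq4\eta$. Together with \eqref{uniform}, this shows that $\|\delta^j(a)\|$ and $\|\delta^j([\D,a])\|$ are bounded uniformly over all sheets. Since $F$ commutes with $\sigma(A)$, we conclude that \emph{any finitely summable direct sum of sheets is a smooth trivial triple}.

We now group sheets into blocks. Choose a real complement to $I^\infty\cap E\cR$ in the self-adjoint part of $E\cR$, and exhaust it by finite dimensional subspaces $\cW_1\subset\cW_2\subset\cdots$. Each $\cW_n$ meets $I^s$ trivially for large $s$, so it has a basis $w_1,\dots,w_m$ as in Lemma \ref{span}. Fix such a basis, and the $m$ cells and directions supplied by that lemma.

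Fix also $n$ distinct points $y_1,\dots,y_n\in(-1,1)$. The first $n$ power sums have an invertible Jacobian at this point, by the Vandermonde determinant. So there is an $\epsilon_n>0$ such that for $|\epsilon|\leq\epsilon_n$ we can find $y_i(\epsilon)\in(-1,1)$, with $y_i(0)=y_i$, satisfying
\begin{equation}\label{nodes}
\sum_if(y_i(\epsilon))-\sum_if(y_i)=\epsilon f'(0)\qquad\text{for all polynomials $f$ of degree at most $n$.}
\end{equation}
For $\varepsilon\in[-\epsilon_n,\epsilon_n]^m$, the {\bf block} $\T_n(k,\varepsilon)$ is the direct sum, over $l\leq m$ and $i\leq n$, of the sheets at height $k$ given by the $l$-th cell, the direction $Y_l$ and $y=y_i(\varepsilon_l)$.

Let $\mu_n$ be the trace of $(1+L)^{-(r-2)}$ on this block. Choose numbers $0<c_n\leq2^{-n}$ with
\begin{equation}\label{weights}
\sum_nc_n^{1/(2r+2)}\mu_n<\infty.
\end{equation}
Let $N_n(k)$ be the integer part of $c_nk^{r+1}$, and set
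$$\T_*=\bigoplus_{k\geq2}\bigoplus_n\T_n(k,0)^{\oplus N_n(k)}.$$
Since $(k+L)^{-(2r+1)}\leq k^{-r-3}(1+L)^{-(r-2)}$, this triple is $(2r+1)$-summable. The same is true if the parameters $\varepsilon$ of the blocks are changed. These triples are ordinary when the reservoir is.

\subsection{Prescribing the Expansion}

\begin{prop}\label{realise}
For every sequence $\psi$ of order $r$ there is a smooth trivial triple $\T_\psi$, obtained from $\T_*$ by changing the parameters of its blocks, such that
$$\zeta_x^{\T_\psi}-\zeta_x^{\T_*}\approx Z_x[\psi\circ\nabla]\qquad\text{for all }x\in\fB.$$
\end{prop}

\begin{proof}
Fix $n$, and consider the real linear system
\begin{equation}\label{system}
N_n(k)\sum_l\varepsilon_l\tr\big(Y_l\,\rho_{l,1/k}(w_i)\big)=\psi_k(w_i),\qquad i=1,\dots,m.
\end{equation}
Multiply the $i$-th equation by $k^{s_i}$. The right hand side becomes $O(k^r)$, while $N_n(k)\sim c_nk^{r+1}$. By Lemma \ref{span} the system has a solution $\varepsilon=O(1/k)$ for large $k$. So there is a $k_n\geq2$ such that for $k\geq k_n$ it has a solution with all $|\varepsilon_l|\leq\epsilon_n$.

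We shall take the $k_n$ strictly increasing, and subject to one more condition below. For $k\geq k_1$ let $n(k)$ be the largest $n$ with $k_n\leq k$. To form $\T_\psi$, replace each copy of $\T_{n(k)}(k,0)$ in $\T_*$ by $\T_{n(k)}(k,\varepsilon)$, where $\varepsilon$ solves \eqref{system}.

We compute the effect on one sheet. Let
$$h(y)=\tr\big(\rho_{1/k,y}(x)(k+L+B_y)^{-z}\big),\qquad f_w(y)=\tr\big(\rho_{1/k,y}(w)-\rho_{1/k,0}(w)\big).$$
The operator in $f_w$ is smoothing, because each of its terms contains a factor $Y$. The function $f_w$ is a polynomial in $y$ of degree at most the degree of $w$ in $\X$. By \eqref{variation}, $f_w'(0)=\tr(Y\rho_{1/k}(\nabla w))$. Now
$$(k+L+B_y)^{-z}=q(k+B_y)^{-z}+(1-q)(k+L)^{-z},$$
and the second summand does not depend on $y$. For $\lambda\geq-1$ and $\re z>-J-1$, Taylor's theorem gives
\begin{equation}\label{taylor}
\Big|(k+\lambda)^{-z}-\sum_{j\leq J}\binom{-z}jk^{-z-j}\lambda^j\Big|\leq C_J(z)\,k^{-\re z-J-1}|\lambda|^{J+1},
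\end{equation}
with $C_J$ locally bounded. It follows that $h(y)-h(0)$ is entire in $z$, and that
$$h(y)-h(0)=\sum_{j\leq J}\binom{-z}jk^{-z-j}f_{x\X^j}(y)+{\rm remainder}.$$
The remainders in one block, for the old and new values of $y$ together, are bounded by $C(n,x,J)\,C_J(z)\,k^{-\re z-J-1}$. The constant $C(n,x,J)$ is independent of $k$ and $\varepsilon$.

Enumerate the pairs $(x,J)$, with $x$ in a basis of $\fB$. The extra condition on $k_n$ is that $k_n\geq C(n,x,J)$ for the first $n$ pairs. For a fixed pair and all large $k$, the total remainder at height $k$ is then $O(k^{r+1-\re z-J})$. The sum over $k$ of these remainders is holomorphic for $\re z>r+2-J$. Thus $\zeta_x^{\T_\psi}-\zeta_x^{\T_*}$ differs by such a function from $Z^J_x[\varphi]$, where, with $n=n(k)$ and $f_{l,w}$ the polynomial of the $l$-th cell,
$$\varphi_k(w)=N_n(k)\sum_l\sum_i\big(f_{l,w}(y_i(\varepsilon_l))-f_{l,w}(y_i)\big),$$
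and $\varphi_k=0$ for $k<k_1$.

Fix $w$, and write $\nabla w=w'+w''$ with $w'$ in the complex span of some $\cW_n$ and $w''\in I^\infty$. Since $n(k)\to\infty$, equations \eqref{nodes} and \eqref{system} give, for large $k$,
$$\varphi_k(w)=N_n(k)\sum_l\varepsilon_l\tr\big(Y_l\,\rho_{l,1/k}(\nabla w)\big)=\psi_k(w').$$
Finally $\psi_k(w'')=O(k^{-\infty})$. So $\varphi_k(w)=\psi_k(\nabla w)+O(k^{-\infty})$, as required.
\end{proof}

\section{The Continuation Theorem}

\subsection{Summing the Unperturbed Blocks}

The multiplicities in $\T_*$ are rounded, which would spoil the continuation of its zeta functions. We compare it with two auxiliary semifinite triples. Let $\T_\flat$ be the direct sum of the blocks $\T_n(k,0)$ with their traces multiplied by $c_nk^{r+1}$. Let $\T_\sharp$ be defined in the same way with the weights $c_nk^{r+1}-N_n(k)$, omitting zero weights. Then
\begin{equation}\label{rounding}
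\zeta_x^{\T_*}=\zeta_x^{\T_\flat}-\zeta_x^{\T_\sharp}.
\end{equation}
The weights of $\T_\sharp$ are at most $\min(1,c_nk^{r+1})\leq c_n^{1/(2r+2)}k^{1/2}$. Since $(k+L)^{-r}\leq k^{-2}(1+L)^{-(r-2)}$, condition \eqref{weights} shows that $\T_\sharp$ is $r$-summable.

\begin{lemma}\label{flat}
Suppose that the reservoir is of kind (T), or of kind (S) with $\T_1$ having discrete dimension spectrum. There is a set $S\subset\C$ without accumulation points such that, if the $c_n$ are small enough, every $\zeta_x^{\T_\flat}$ continues holomorphically to $\C\setminus S$. If the reservoir is of kind (T), or if $x\in\fB_1$, the only singularities are simple poles at integers.
\end{lemma}

\begin{proof}
Fix a cell, a direction and $y$, and consider
$$H(z)=\sum_{k\geq2}k^{r+1}\tr\big(\rho_{1/k,y}(x)(k+L+B_y)^{-z}\big).$$
Let $\hat x$ be the value of $x$ when $t=0$ and $B_y$ is replaced by $0$. The $k$-th trace is the sum of
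$$\tr\big(\rho_{1/k,y}(x)q(k+B_y)^{-z}\big),\qquad\tr\big((\rho_{1/k,y}(x)-\hat x)(1-q)(k+L)^{-z}\big)$$
and $\tr(\hat x(1-q)(k+L)^{-z})$. In the first two the power is multiplied by a smoothing operator which is analytic in $1/k$. By \eqref{taylor} they have complete expansions in the powers $k^{-z-j}$, with coefficients polynomial in $z$. So they contribute translates of the Riemann zeta function, with simple poles at integers at most $r+2$.

The third trace vanishes in case (T). It also vanishes for $x\in\fB_1$, because then $\hat x=0$. In the remaining case put $\Lambda_1=|\D_1|$, so that $L_0=\Lambda_1-R$ modulo smoothing operators. Up to a further term of the kind just treated, the third trace is a constant multiple of
$$\tau_1\big(b(1-q_0)(k+\Lambda_1-R)^{-z}\big),$$
where $b$ is a polynomial in the operators $\delta^j(a)$ of $\T_1$. In terms of the Hurwitz zeta function,
$$\sum_{k\geq2}k^{r+1}(k+\lambda-R)^{-z}=\sum_{i=0}^{r+1}\binom{r+1}i(R-\lambda)^{r+1-i}\zeta_{\rm Hur}(z-i,\lambda-R+2).$$
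After multiplication by $(z-1)\cdots(z-r-2)$ this is entire in $z$. By the Euler--Maclaurin formula it then has an expansion in the powers $\lambda^{r+2-z-j}$ as $\lambda\to\infty$, with polynomial coefficients and locally uniformly in $z$.

By the binomial expansion of $\Lambda_1^{-z}$ in powers of $1+\Lambda_1^2$, the functions $\tau_1(b(1-q_0)\Lambda_1^{-z})$ continue to the complement of a fixed set $S_1$ which lies in a left half-plane and has no accumulation points. Hence $H$ continues to the complement of
$$S=(S_1\cup\{0\})+\{j\in\Z:j\leq r+2\},$$
and $S$ has no accumulation points. In case (T) we take $S_1$ empty.

Finally $\zeta_x^{\T_\flat}=\sum_nc_nH_{n,x}$, where each $H_{n,x}$ is a finite sum of functions $H$. The holomorphic functions on $\C\setminus S$ form a Fr\'echet space, and $\fB$ has countable dimension. So we can choose the $c_n$ small enough for this series to converge for every $x$. Having at most a simple pole at a given point, or no singularity there, persists in the limit.
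\end{proof}

\subsection{Proof of Theorem \ref{continuation}}

We first relate the functions of Section 2 to the $\zeta_x$. Modulo smoothing operators, $\D$ is the image of $\F\X$. An operator $b$ that is the image of $\sum_jx_j\X^j$ therefore satisfies
$$\tau(b(1-p_0)\Lambda^{-z})=\sum_j\zeta_{x_j}(z-j)+\text{entire}.$$
By the binomial expansion, $\tau(b(1+\D^2)^{-z/2})$ is, on any right half-plane, a holomorphic function plus a finite combination of the functions $\zeta_{x_j}(z-j+2i)$, $i\geq0$, with polynomial coefficients. It is enough to continue the $\zeta_{x_j}$.

{\bf Part 1).} Replace $A$ by $\pi(A)$, so that $\T$ is faithful, and use the reservoir of kind (S) with $\T_1=\T$. Let $\psi$ be the sequence given by Proposition \ref{decomp} for $\T$, and put
$$\T_0=\T_{-\psi}\oplus\T_*^{op}.$$
Let $\kappa$ be the automorphism of $\cR$ which changes the sign of $\F$ in the odd case and of $\G$ in the even case. Passing to the opposite triple replaces $\zeta_x$ by $\zeta_{\kappa x}$. So if $\kappa x=-x$, Propositions \ref{decomp} and \ref{realise} give
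$$\zeta_x^{\T\oplus\T_0}=\zeta_x^{\T}+\zeta_x^{\T_{-\psi}}-\zeta_x^{\T_*}=\frac{c(x)}{z-1}+\text{entire}.$$
The word defining $\zeta_k(a_0,\dots,a_m;z)$ changes sign under $\kappa$. In the odd case this is because $m$ is odd, and in the even case because of the factor $\gamma$. We may therefore take all its coefficients $x_j$ to satisfy $\kappa x_j=-x_j$. Hence $\T\oplus\T_0$ is admissible.

{\bf Parts 2) and 3).} Use a reservoir of kind (T) for 2), and of kind (S) for 3). Take $r$ so large that $\T$ is $r$-summable. Choose the blocks, and then choose the $c_n$ as in \eqref{weights} and Lemma \ref{flat}. Let $\psi$ and $\psi^\sharp$ be the sequences given by Proposition \ref{decomp} for $\T$ and $\T_\sharp$. Both have order $r$, so we may put
$$\T_0=\T_{\psi^\sharp-\psi}.$$
By \eqref{rounding} and Proposition \ref{realise}, for every $x\in\fB$ there is a constant $c'(x)$ with
$$\zeta_x^{\T\oplus\T_0}=\zeta_x^{\T_\flat}+\frac{c'(x)}{z-1}+\text{entire}.$$
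In case (T), Lemma \ref{flat} shows that all these functions have only simple poles at integers. This proves 2).

For 3), observe that
$$\delta^n([\F\X,a])=\F\delta^{n+1}(a)+[\F,\delta^n(a)]\X,$$
and that $\sum_j\fB_j\X^j$ is an algebra. So each $b\in\B(\A)$ is, modulo $\cS$, the image of a sum $\sum_jx_j\X^j$ with $x_j\in\fB_j$. By Lemma \ref{flat} the terms with $j\geq1$ have singularities only at integers. All singularities of $\tau(b(1+\D^2)^{-z/2})$ thus lie in $S\cup\Z$, which has no accumulation points.

The assertions about ordinary triples hold because $\T_0$ is built from the reservoir with integer multiplicities. This proves Theorem \ref{continuation}, and with Theorem \ref{smoothing} it proves Theorem \ref{main}. \qed

{\bf Remark.} In part 2) we have $L=0$, so $\T\oplus\T_0$ has spectral dimension $r+2$, where $r\geq2$ is any integer for which $\T$ is $r$-summable. Moreover \eqref{trivial} gives $\|[\D_0,a]\|\leq8\eta\inf_{\lambda\in\C}\|a-\lambda\|$. If $\T$ has finite diameter, meaning that $\inf_\lambda\|a-\lambda\|\leq C\|[\D,a]\|$, then for small $\eta$ the triples $\T$ and $\T\oplus\T_0$ define the same Lipschitz seminorm on $\A$.

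\subsection{Proof of Proposition \ref{limits}}

{\bf Part 1).} Let $X_j=\Z/(2^j+1)$, and let $\HH^+=\HH^-=\C\xi\oplus\bigoplus_{j\geq1}\ell^2(X_j)$. Let $\D$ be the flip of $\HH^+\oplus\HH^-$, multiplied by $2^j$ on $\ell^2(X_j)$. Let $u_0,u_1$ be the unitaries which fix $\xi$ and act on each $X_j$, in both halves, by $x\mapsto2x$ and $x\mapsto2x+1$. Let $\delta_j\in\ell^2(X_j)$ be the basis vector at $0$. Let $b$ be the rank one operator on $\HH^+$ taking $\xi$ to $\xi'=\sum_j4^{-j}\delta_j$, and let $\A$ be generated by $u_0,u_1,b$.

The commutators with $\D$ are bounded, and the triple is $2$-summable. The projection $e=b^*b/\|\xi'\|^2$ has index pairing $1$. So $e$ is represented by a nonzero projection in any equivalent triple.

The $2^j$ words $w$ of length $j$ in $u_0,u_1$ take $0\in X_j$ to distinct points. Hence $\|\sum_w\lambda_ww\xi'\|\geq4^{-j}\|\lambda\|_2$. Orthonormalising the vectors $w\xi'$ gives $2^j$ partial isometries
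$$v=\sum_w\lambda_wwb\in\A,\qquad v^*v=e,\qquad\|\lambda\|_1\leq8^j,$$
with mutually orthogonal ranges.

Suppose that a smooth $p$-summable triple represents $e$ by a nonzero projection, and put $\Lambda=(1+\D^2)^{1/2}$ for that triple. The Leibniz rule gives $\|\Lambda^nv\Lambda^{-n}\|\leq C_nj^n8^j$. By interpolation, $\|\Lambda^{p/2}v\Lambda^{-p/2}\|\leq(C_nj^n8^j)^{p/2n}$ for $n\geq p/2$. Since $\Lambda^{-p/2}e=(\Lambda^{p/2}v\Lambda^{-p/2})^*\Lambda^{-p/2}v$, we get
$$\tau(\Lambda^{-p})\geq\sum_v\|\Lambda^{-p/2}v\|_2^2\geq2^j(C_nj^n8^j)^{-p/n}\|\Lambda^{-p/2}e\|_2^2.$$
For $n>3p$ the right hand side tends to infinity with $j$, a contradiction.

{\bf Part 2).} On $\ell^2(\{0,1,2,\dots\})$ let $V$ be the unilateral shift and $e_n$ the rank one coordinate projections. Let $h=\sum_nh_ne_n$ with $h_n=1/\log(n+2)$, and let $\A$ be generated by $V$ and $h$. With $\D=\sum_n(n+1)e_n$ this is a smooth triple.

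Take any smooth semifinite triple in which $e_0$ is represented by a nonzero projection, and suppose that it has discrete dimension spectrum consisting of poles. Put $\Lambda=(1+\D^2)^{1/2}$ and $\zeta(b,z)=\tau(b\Lambda^{-z})$. Let $\sigma_j$ be the abscissa of convergence of $\zeta(h^j,z)$. These numbers are nonincreasing. They are nonnegative, because $\tau(h^j)=\tau(e_0)\sum_nh_n^j=\infty$. By Landau's theorem $\sigma_j$ is a pole of $\zeta(h^j,z)$. By discreteness $\sigma_j$ has a constant value $\sigma$ for large $j$.

Fix such a $j$, and let $z$ decrease to $\sigma$. We have $\zeta(e_n,z)=\|\Lambda^{-z/2}V^ne_0\|_2^2$. The operators $(\Lambda^{-z/2}V^n\Lambda^{z/2}-V^n)\Lambda$ are bounded, locally uniformly in $z$, by the pseudodifferential expansion \cite[Appendix B]{CM}. Since $e_0\leq Ch^j$, it follows that
$$|\zeta(e_n,z)^{1/2}-\zeta(e_0,z)^{1/2}|\leq C_n\zeta(e_0,z+2)^{1/2}=O(1).$$
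For each $N$ this gives $\zeta(h^j,z)\geq\frac12\zeta(e_0,z)\sum_{n\leq N}h_n^j-C_N$. As $\sum_nh_n^j$ diverges and $\zeta(h^j,z)\to\infty$, we find that $\zeta(e_0,z)$, and hence each $\zeta(e_n,z)$, is $o(\zeta(h^j,z))$. Now
$$h^{j+1}\leq h_Nh^j+\sum_{n<N}h_n^{j+1}e_n$$
and $h_N\to0$, so $\zeta(h^{j+1},z)=o(\zeta(h^j,z))$. The orders of the poles at $\sigma$ therefore form an infinite strictly decreasing sequence of positive integers, which is impossible. \qed

\begin{thebibliography}{CPRS3}

\bibitem[Ar]{Ar} W. Arveson, {\em Notes on extensions of $C^*$-algebras}, Duke Math. J. {\bf 44} (1977), 329--355.

\bibitem[CP]{CP} A. L. Carey, J. Phillips, {\em Unbounded Fredholm modules and spectral flow}, Canad. J. Math. {\bf 50} (1998), 673--718.

\bibitem[CPRS1]{CPRS1} A. L. Carey, J. Phillips, A. Rennie, F. A. Sukochev, {\em The local index formula in semifinite von Neumann algebras I: Spectral flow}, Adv. Math. {\bf 202} (2006), 451--516. Numbering follows the arXiv version of November 2004.

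\bibitem[CPRS2]{CPRS2} A. L. Carey, J. Phillips, A. Rennie, F. A. Sukochev, {\em The local index formula in semifinite von Neumann algebras II: The even case}, Adv. Math. {\bf 202} (2006), 517--554.

\bibitem[CPRS3]{CPRS3} A. L. Carey, J. Phillips, A. Rennie, F. A. Sukochev, {\em The Chern character of semifinite spectral triples}, J. Noncommut. Geom. {\bf 2} (2008), 141--193.

\bibitem[CS]{CS} P. S. Chakraborty, S. Sundar, {\em The weak heat kernel asymptotic expansion and the quantum double suspension}, arXiv:1006.1739.

\bibitem[CI]{CI} E. Christensen, C. Ivan, {\em Sums of two-dimensional spectral triples}, Math. Scand. {\bf 100} (2007), 35--60.

\bibitem[Co1]{Co1} A. Connes, {\em Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems {\bf 9} (1989), 207--220.

\bibitem[Co2]{Co2} A. Connes, {\em Noncommutative Geometry}, Academic Press, 1994.

\bibitem[Co3]{Co3} A. Connes, {\em Cyclic cohomology, quantum group symmetries and the local index formula for $SU_q(2)$}, J. Inst. Math. Jussieu {\bf 3} (2004), 17--68.

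\bibitem[CM]{CM} A. Connes, H. Moscovici, {\em The local index formula in noncommutative geometry}, Geom. Funct. Anal. {\bf 5} (1995), 174--243.

\bibitem[DGL]{DGL} R. J. Deeley, M. Goffeng, L. Lorenzo, {\em Finite-summability in the noncommutative geometry of crossed products}, arXiv:2611.19583.

\bibitem[EI]{EI} M. Eckstein, B. Iochum, {\em Spectral Action in Noncommutative Geometry}, Springer, 2018.

\bibitem[Hg]{Hg} N. Higson, {\em Meromorphic continuation of zeta functions associated to elliptic operators}, Contemp. Math. {\bf 365} (2004), 129--142.

\bibitem[Hi]{Hi} M. Hilsum, {\em Signature operator on Lipschitz manifolds and unbounded Kasparov bimodules}, Lecture Notes in Math. {\bf 1132}, Springer, 1985, 254--288.

\bibitem[Le]{Le} J.-M. Lescure, {\em Triplets spectraux pour les vari\'et\'es \`a singularit\'e conique isol\'ee}, Bull. Soc. Math. France {\bf 129} (2001), 593--623.

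\bibitem[PS]{PS} A. Pal, S. Sundar, {\em Regularity and dimension spectrum of the equivariant spectral triple for the odd-dimensional quantum spheres}, J. Noncommut. Geom. {\bf 4} (2010), 389--439.

\bibitem[RSS]{RSS} G.-C. Rota, B. Sagan, P. R. Stein, {\em A cyclic derivative in noncommutative algebra}, J. Algebra {\bf 64} (1980), 54--75.

\bibitem[SWW]{SWW} E. Schrohe, M. Walze, J.-M. Warzecha, {\em Construction de triplets spectraux \`a partir de modules de Fredholm}, arXiv:math/9805063.

\bibitem[Su]{Su} D. Sullivan, {\em Hyperbolic geometry and homeomorphisms}, in Geometric Topology, Academic Press, 1979, 543--555.

\bibitem[Te]{Te} N. Teleman, {\em The index of signature operators on Lipschitz manifolds}, Publ. Math. IH\'ES {\bf 58} (1983), 39--78.

\bibitem[Vo]{Vo} D. Voiculescu, {\em On the existence of quasicentral approximate units relative to normed ideals. Part I}, J. Funct. Anal. {\bf 91} (1990), 1--36.

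\end{thebibliography}

\end{document}
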